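\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{thm}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\rr}{\mathbb R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cD}{\mathcal D}
\newcommand{\cA}{\mathcal A}
\newcommand{\eps}{\varepsilon}
\newcommand{\qa}{\dim_{qA}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}

\title[Quasi-Assouad dimension of self-similar sets]{The quasi-Assouad dimension of self-similar sets with overlaps and arbitrary rotations}
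\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fraser and Yu conjectured that the Assouad spectrum of a self-similar set is constant, so that its quasi-Assouad and Hausdorff dimensions agree. We determine the quasi-Assouad dimension of every self-similar set $F\subset\rr^d$ with algebraic parameters, and more generally under a Diophantine condition. Exact overlaps are allowed and the rotation group is arbitrary. The dimension is $\dim V+\dim_H\pi_{V^\perp}F$, where $V$ is the smallest invariant subspace modulo which the system is asymptotically weakly separated. For irreducible rotation groups it is therefore $\dim_HF$ or $d$, and the second value occurs in $\rr^3$ for sets of arbitrarily small Hausdorff dimension. With no arithmetic or separation hypothesis, we show that an irreducible self-similar set, in particular any self-similar set on the line, either has maximal quasi-Assouad dimension or satisfies the conjecture at all scales outside a set of logarithmic density zero. The proofs rest on showing that exponentially many overlapping pieces fill an invariant subspace up to exponentially small errors.
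\end{abstract}

\maketitle

\section{Introduction}

Let $\cS=\{S_i\}_{i\in\mathcal I}$, $\mathcal I=\{1,\dots,\ell\}$, be an iterated function system (IFS) of maps $S_i(x)=c_iO_ix+b_i$ on $\rr^d$, with $0<c_i<1$ and $O_i$ orthogonal. Its attractor is the self-similar set $F=\bigcup_iS_i(F)$. We always assume that $F$ does not lie in a hyperplane. For a finite word $\alpha$ over $\mathcal I$, possibly empty, $S_\alpha$, $c_\alpha$ and $O_\alpha$ denote the corresponding products. The closure $G$ of $\{O_\alpha\}$ is a compact group, the \emph{rotation group}. A linear subspace is \emph{invariant} if $G$ preserves it.

The Hausdorff and box dimensions of $F$ agree however the pieces overlap \cite{Fa}. The Assouad dimension can be larger. It measures the worst growth of $N_r(F\cap B(x,R))$ over all $r<R$, where $N_r$ counts the balls of radius $r$ needed for a cover. Fraser, Henderson, Olson and Robinson \cite{FHOR} proved that it equals $\dim_HF$ under the weak separation property and is at least $1$ otherwise. Garc\'{\i}a accounted for the excess in higher dimensions.

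\begin{thm}[Garc\'{\i}a \cite{Ga}]
If $V_{\cS}$ is the span of the overlapping directions of $\cS$, then $\dim_AF=\dim V_{\cS}+\dim_A\pi_{V_{\cS}^\perp}F$.
\end{thm}

The tangents behind these results can emerge so slowly that $\log(R/r)$ is negligible compared with $\log(1/R)$. The Assouad spectrum and the quasi-Assouad dimension discard such pairs of scales. With logarithms to base $2$ and $0<\theta<1$, put
\[
\beta_\theta(n)=\frac{\log\sup_{x\in F}N_{2^{-n/\theta}}\bigl(F\cap B(x,2^{-n})\bigr)}{(1/\theta-1)n},\qquad \dim_A^\theta F=\limsup_{n\to\infty}\beta_\theta(n).
\]
The \emph{quasi-Assouad dimension} $\qa F$ of L\"u and Xi \cite{LX} is the infimum of those $s$ such that, for each $\theta$, there is $C$ with
\[
N_r(F\cap B(x,R))\le C(R/r)^s\qquad\text{for all }x\in F,\ R\le1,\ 0<r\le R^{1/\theta}.
\]
One has $\dim_HF\le\dim_A^\theta F\le\qa F\le\dim_AF$, and $\dim_A^\theta F\to\qa F$ as $\theta\to1$ \cite{FHHTY}.

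Fraser and Yu \cite{FY} conjectured that the spectrum of every self-similar set is constant. Using Shmerkin's theorem \cite{Sh}, they proved this on the line in the absence of super-exponential concentration of cylinders. The general problem is \cite[Question 17.5.3]{Fr}; see \cite{FFK} for a recent account. It is not settled by the proof of the exact overlaps conjecture \cite{KK,OA}, which concerns typical points of self-similar measures, because here the worst point matters.

Our purpose is to find the counterpart of Garc\'{\i}a's formula for the quasi-Assouad dimension. We work in every dimension and place no restriction on $G$, which may contain free subgroups.

\subsection{Exponential overlaps, statement of the main results and some consequences}

For an invariant subspace $W$, let $\pi^W=\pi_{W^\perp}$ be the orthogonal projection onto $W^\perp$. There are similarities $S_\alpha^W$ of $W^\perp$ with $\pi^WS_\alpha=S_\alpha^W\pi^W$, and $F^W=\pi^WF$ is the attractor of this \emph{quotient system}. Let $x_*$ be the fixed point of $S_1$. For $n\ge1$ let $\Lambda_n=\{\alpha:c_\alpha\le2^{-n}<c_{\alpha^-}\}$, where $\alpha^-$ is $\alpha$ without its last letter.

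\begin{definition}
The \emph{overlap exponent} modulo $W$ is $\phi(W)=\lim_n\frac1n\log M_W(n)$, where
\[
M_W(n)=\max_z\#\bigl\{S_\alpha^W:\ \alpha\in\Lambda_n,\ \pi^WS_\alpha(x_*)\in B(z,2^{-n})\bigr\}.
\]
We write $V$ for the smallest invariant subspace with $\phi(V)=0$.
\end{definition}

The limit and the subspace exist by Lemma \ref{lem:V}. Since maps are counted, and not words, exact overlaps do not contribute. The condition $\phi(0)=0$, that is $V=0$, is Feng's \emph{asymptotically weak separation condition} (AWSC) \cite{Fe}.

\begin{definition}
The system $\cS$ is \emph{Diophantine} if there is $C$ such that, for every $n\ge1$, any linearly independent vectors of the form $S_\alpha(x_*)-S_\beta(x_*)$ with $|\alpha|,|\beta|\le n$ span a parallelotope of volume at least $2^{-Cn}$.
\end{definition}

Every system with algebraic parameters is Diophantine. If the linear parts are algebraic, the same holds for almost every choice of translations (Lemma \ref{lem:alg}). Our main result is the following.

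\begin{theorem}\label{thm:main}
If $\cS$ is Diophantine, and in particular if its parameters are algebraic, then
\[
\qa F=\dim V+\dim_H\pi_{V^\perp}F.
\]
\end{theorem}

The following consequences are immediate.

\begin{corollary}\label{cor}
Let $\cS$ be Diophantine.
\begin{enumerate}
\item If the AWSC holds, then $\qa F=\dim_HF$. If it fails, then $\qa F\ge1$.
\item If $G$ is irreducible and the AWSC fails, then $\qa F=d$.
\item Suppose that $\dim_HF<1$, or that $G$ is irreducible and $\dim_HF<d$. Then the Assouad spectrum of $F$ is constant if and only if the AWSC holds.
\end{enumerate}
\end{corollary}

Thus the AWSC plays the part that the weak separation property plays for the Assouad dimension. Section \ref{sec:ex} shows that the spectrum need not be constant for $d\ge2$. For example, there are rational systems in $\rr^3$ without exact overlaps for which $\dim_HF$ is arbitrarily small and $\qa F=3$.

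The second result needs no hypothesis on the parameters, and covers all self-similar sets on the line. A set $\mathcal B\subset\mathbb N$ has \emph{logarithmic density zero} if $\sum_{n\in\mathcal B,\,n\le N}1/n=o(\log N)$.

\begin{theorem}\label{thm:uncond}
Let $\cS$ be any system with irreducible rotation group. Then either $\qa F=d$, or for all $\theta\in(0,1)$ and $\zeta>0$ the set $\{n:|\beta_\theta(n)-\dim_HF|\ge\zeta\}$ has logarithmic density zero.
\end{theorem}

We do not prove the Fraser--Yu conjecture on the line. Theorem \ref{thm:uncond} leaves an exceptional set of scales, and it does not exclude $\dim_HF<\qa F=1$. Nor do we have an algorithm for finding $V$.

\begin{question}
Does the formula of Theorem \ref{thm:main} hold for every system?
\end{question}

\subsection{Tangent structure}

The upper bound in Theorem \ref{thm:main} is elementary. The lower bound comes from the next result, a quantitative analogue of the weak tangent constructed in \cite{Ga}. Its point is that the precision is a fixed power of the magnification.

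\begin{theorem}\label{thm:tangent}
Let $\cS$ be Diophantine and $\eps>0$. There is $C$ such that, for every large $n$, there are $w\in[n/C,n]$, a similarity $\Psi$ with ratio in $[2^{-n},1]$, and a finite set $T\subset V$ with $\diam T\le1$ for which
\[
N_{2^{-w}}(T)\ge2^{(\dim V-\eps)w}
\]
and $T+F$ lies in the $2^{-w}$-neighbourhood of $\Psi^{-1}(F)$.
\end{theorem}

Several ingredients have precedents. Concatenating near coincidences so that their displacements add is the idea of \cite{FHOR,Ga}. The use of local covariances to show that long convolutions fill subspaces is due to Hochman \cite{Ho}. Summing variances from different parts of a word follows the variance summation method of Kittle and Kogler; see \cite{KK} and its references. Passing to a subspace spanned by near relations is in the spirit of Rapaport \cite{Ra}. The main additional step is Lemma \ref{lem:sat}. Hochman's inverse theorem gives subspaces that vary with the scale and are determined up to a fixed error, whereas we need one invariant subspace up to an exponentially small error. We obtain it by a fixed point argument on the space of invariant Euclidean norms.

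\subsection*{Organization of the paper}
Section \ref{sec:prelim} contains the preliminaries. Section \ref{sec:fill} shows how exponential overlaps fill a subspace. Section \ref{sec:proofs} establishes the property of $V$ that allows this step to be iterated, and proves the three theorems. Section \ref{sec:ex} gives examples.

\section{Some technical preliminaries}\label{sec:prelim}

Conjugating by a translation and a dilation, we assume that $x_*=0$ and that each $S_i$ maps the closed unit ball $B$ into itself. This does not affect the statements. Put $A_\alpha=c_\alpha O_\alpha$. The points $S_\alpha(0)$ are dense in $F$, so we may fix words $\kappa_0,\dots,\kappa_d$ for which the points $x_j=S_{\kappa_j}(0)$ are affinely independent. Implicit constants may depend on $\cS$, but never on an invariant subspace.

Write $h(X,k)=\log N_{2^{-k}}(X)$. If $T$ is a bounded subset of a subspace $W$, $Y$ is bounded and $k\le k'$, then
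\begin{align}
h(T,k')&\le h(T,k)+(k'-k)\dim W+O(1),\label{eq:scale}\\
h(T+Y,k)&\ge h(T,k)+h(\pi^WY,k)-O(1).\label{eq:product}
\end{align}
For the second inequality, add a separated subset of $T$ to a subset of $Y$ with separated projections. By \cite{Fa}, $h(F^W,k)/k\to\dim_HF^W$ for invariant $W$.

\begin{lemma}\label{lem:V}
There is $C$ such that, for every invariant $W$, the limit $\phi(W)$ exists and $M_W(n)\ge2^{\phi(W)n}/C$ for all $n$. Moreover, there are an invariant subspace $V$ and $\phi_0>0$ such that $\phi(V)=0$ and $\phi(W)\ge\phi_0$ for all invariant $W\not\supset V$.
\end{lemma}

\begin{proof}
Given $L\ge1$, consider the maps $S^W_\alpha$ with $2^{-n}/L\le c_\alpha\le L2^{-n}$ and with $\pi^WS_\alpha(0)$ in a given ball of radius $L2^{-n}$. There are $O_L(M_W(n))$ of them. Indeed, $\alpha1^j=\beta\gamma$ for some $\beta\in\Lambda_n$ with $j,|\gamma|=O_L(1)$, and then $|S_\beta(0)-S_\alpha(0)|\le2^{-n}$.

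Write a word counted in $M_W(n+m)$ as $\beta\gamma$ with $\beta\in\Lambda_n$. By the preceding remark there are $O(M_W(n))$ possibilities for $S^W_\beta$, and for each of them $O(M_W(m))$ possibilities for $S_\gamma^W$. So $M_W(n+m)\le CM_W(n)M_W(m)$, and the first assertion follows from Fekete's lemma.

The map $S_\alpha^{W\cap W'}$ is determined by $S_\alpha^W$ and $S_\alpha^{W'}$, so $\phi(W\cap W')\le\phi(W)+\phi(W')$. Let $V_\eps$ be the intersection of all invariant $W$ with $\phi(W)\le\eps$, a family that contains $\rr^d$. It is the intersection of at most $d$ of them, whence $\phi(V_\eps)\le d\eps$. As $\eps$ decreases, $V_\eps$ increases. It therefore equals a fixed subspace $V$ for all $\eps\le\phi_0$, say, and $V$ has the required properties.
\end{proof}

\begin{lemma}\label{lem:alg}
A system with algebraic parameters is Diophantine. For fixed algebraic linear parts, the system is Diophantine for Lebesgue almost every $(b_i)$.
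\end{lemma}

\begin{proof}
The squared volume in the definition is a Gram determinant. It is an integer polynomial in the entries of the $A_i$, the $b_i$ and $x_*$, with degree $O(n)$ and coefficient sum $2^{O(n)}$. At a fixed algebraic point it is zero or at least $2^{-O(n)}$, by Liouville's inequality.

In the second case it is a polynomial of degree at most $2d$ in $(b_i)$. Unless it vanishes identically, one of its coefficients has modulus at least $2^{-O(n)}$. In a given cube it is then smaller than $2^{-Cn}$ only on a set of measure $2^{(O(1)-C/2d)n}$. There are $2^{O(n)}$ such polynomials, so the Borel--Cantelli lemma applies when $C$ is large.
\end{proof}

\subsection*{Admissible sets}
We need to keep track of translated copies of $F$ inside $F$.

\begin{definition}
Let $A=cO$ with $0<c\le1$ and $O\in G$. A finite set $T\subset\rr^d$ is \emph{$\rho$-admissible with frame $A$} if there is $z\in\rr^d$ such that, for each $t\in T$, some word $\alpha$ satisfies
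\[
|S_\alpha(x)-z-A(x+t)|\le c\rho\qquad\text{for all }x\in B.
\]
We call $\log(1/c)$ the \emph{level}.
\end{definition}

Such a set has diameter at most $2/c+2\rho$. Its subsets and translates are $\rho$-admissible, and moving its points by at most $\rho'$ increases $\rho$ by at most $\rho'$. The set $\{0\}$ is $0$-admissible with any frame $A_\kappa$. Composing words gives the following \emph{sum rule}. If $T$ is $\rho$-admissible with frame $A$ and $T'$ is $\rho'$-admissible with frame $A'$, then
\begin{equation}\label{eq:sum}
(A')^{-1}T+T'\ \text{ is }\ \bigl(\rho'+\rho/\|A'\|\bigr)\text{-admissible with frame }AA'.
\end{equation}
Indeed, for $x\in B$ we have $S_{\alpha'}x\in B$. Hence $S_\alpha S_{\alpha'}x$ is within $\|A\|\rho+\|AA'\|\rho'$ of $z+Az'+AA'\bigl(x+t'+(A')^{-1}t\bigr)$.

An \emph{$(m,k)$-family} is a non-empty set $Q=\{S_\alpha(0):\alpha\in\cA\}$ such that $c_\alpha\ge2^{-m}$ and $\|A_\alpha-A_\beta\|\le2^{-k}c_\beta$ for all $\alpha,\beta\in\cA$. The next lemma adds a magnified and rotated copy of a family to an admissible set.

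\begin{lemma}\label{lem:place}
For every $\eps_1>0$ there is $C_0$ with the following property. Let $Q$ be an $(m,k)$-family, let $T$ be $\rho$-admissible at level at most $n$, let $O\in G$, and let $a\ge m+n+\log C_0$. Then there are $\lambda\in[1/C_0,1]$ and $U\in G$ with $\|U-I\|\le\eps_1$ such that $\lambda2^aUOQ+T$ is $(\rho+C_02^{n-k})$-admissible at level at most $a$.
\end{lemma}

\begin{proof}
Choose a finite set $\mathcal J$ of words whose rotations are $\eps_1$-dense in $G$. Put $c_*=\min_{\kappa\in\mathcal J}c_\kappa$ and $C_0=1/(c_1c_*)$. Fix $\beta\in\cA$, let $A'$ be the frame of $T$, and take the largest $j\ge0$ with $c_\beta c_1^jc_*\|A'\|\ge2^{-a}$.

Since $S_\alpha S_1^jx=S_\alpha(0)+A_\alpha A_1^jx$, the set $(A_\beta A_1^j)^{-1}Q$ is $2^{-k}$-admissible with frame $A_\beta A_1^j$. Choose $\kappa\in\mathcal J$ so that the orthogonal part of $A=A_\beta A_1^jA_\kappa A'$ is within $\eps_1$ of $O^{-1}$. Two applications of \eqref{eq:sum} show that $A^{-1}Q+T$ is $(\rho+2^{n-k}/c_*)$-admissible with frame $A$. Finally, $2^{-a}\le\|A\|\le C_02^{-a}$, so $A^{-1}$ has the required form.
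\end{proof}

\begin{lemma}\label{lem:lower}
Let $W$ be invariant and $C,\eps>0$. Suppose that for arbitrarily large $w$ there is a $2^{-w}$-admissible set $T\subset W$ at level at most $Cw$, with $\diam T\le1$ and $h(T,w)\ge(\dim W-\eps)w$. Then $\qa F\ge\dim W-\eps+\dim_HF^W$.
\end{lemma}

\begin{proof}
Let $A$ be the frame, $R=\|A\|$ and $r=2^{-w}R$, so that $r\le R^{1+1/C}$. Every point of $z+A(T+F)$ is within $r$ of $F$, and this set has diameter at most $3R$. Hence, for some $x\in F$,
\[
\log N_r(F\cap B(x,R))\ge h(T+F,w)-O(1).
\]
By \eqref{eq:product}, the right side is at least $(\dim W-\eps+\dim_HF^W-o(1))\log(R/r)$.
\end{proof}

\section{Filling a subspace}\label{sec:fill}

\subsection*{Sketch of the argument}
Suppose that exponentially many pieces of size $2^{-m}$ meet a ball of that size, and that they can be told apart at an exponentially small scale. Their displacements then form a set of positive dimension over a range of scales of length comparable to $m$. Take such sets from $K$ levels of very different sizes. By Lemma \ref{lem:place} they can be added, after each has been magnified and rotated almost at will.

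We want the sum to fill a subspace. To this end we look for an invariant norm in which the average local covariance is non-degenerate. If one exists, random magnifications and rotations do the job. If not, many of the sets have large parts that are exponentially close to a common smaller invariant subspace, and we argue by induction.

\subsection{A lemma on sumsets}
In this subsection the implicit constants depend only on $d$. For a finitely supported random vector $X$ in a Euclidean space of dimension $e\le d$, let $H_k(X)$ be the entropy of the cube containing $X$ in a grid of mesh $2^{-k}$. Changing the grid alters $H_k$ by $O(1)$, and a $1$-Lipschitz map increases it by at most $O(1)$. If $X$ takes values in $T$, then $H_k(X)\le h(T,k)+O(1)$, and a suitable $X$ attains this bound up to $O(1)$. We use two more standard facts. First,
\begin{equation}\label{eq:var}
H_k(X)\le\tfrac d2\log\bigl(1+4^k\operatorname{tr}\Cov X\bigr)+O(1).
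\end{equation}
Second, if $Z$ is a sum of independent vectors, each supported on a set of diameter at most $\sqrt d$, then
\begin{equation}\label{eq:esseen}
\Cov Z\ge\sigma^2I\quad\Longrightarrow\quad H_0(Z)\ge e\log\sigma-O(1).
\end{equation}
Indeed, the inequality $\cos t\le1-t^2/4$ on $[-1,1]$ gives $|\mathbb Ee^{i\langle\xi,Z\rangle}|\le\exp(-\sigma^2|\xi|^2/4)$ for $|\xi|\le1/\sqrt d$. By Esseen's inequality \cite{Es}, the probability of any unit cube is at most a constant times the integral of this function, which is $O(\sigma^{-e})$.

\begin{lemma}\label{lem:sat}
For every $\delta\in(0,1]$ there is $\eps_1>0$ such that, for all $\eps\in(0,1]$ and $C_0\ge1$, there are $K$, $w_0$ and $\eta>0$ with the following property. Let $w\ge w_0$ be an integer, let $E$ be an invariant subspace, and let $T_1,\dots,T_K\subset E$ be finite sets with $\diam T_i\le\sqrt d$ and $h(T_i,w)\ge\delta w$. Then there are an invariant subspace $0\ne W\subset E$, an integer $v\in[\eta w,w]$, and non-empty finite sets $T_i'\subset W$ with $\diam T_i'\le\sqrt d$ such that:
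\begin{enumerate}[\rm(i)]
\item $T_i'$ lies in the $2^{-v}$-neighbourhood of a translate of $2^{j_i}\Theta_iT_i$, for some $\Theta_i\in G$ and $0\le j_i\le w-v$;
\item for all $\lambda_i\in[1/C_0,1]$ and all $U_i\in G$ with $\|U_i-I\|\le\eps_1$,
\[
h\Bigl(\sum_i\lambda_iU_iT_i',\,v\Bigr)\ge(\dim W-\eps)v.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on an upper bound for $e=\dim E$. There is nothing to prove for $e=0$. Let $m$ be an integer, large in terms of $\delta$ and $d$, and put
\[
\tau=4^{-m},\quad \gamma=\frac{\tau\delta}{32d},\quad v_0=\lfloor\gamma w\rfloor,\quad n=w-v_0,\quad R=\frac{\eps v_0}{4d}.
\]
We require $\eps_1\le\tau/(8d)$. The number $K$ will be large in terms of $\delta,\eps,C_0$, and $w$ will be large in terms of all of these.

\smallskip
\noindent\textbf{Choice of the norm.}
Take independent random vectors $X_i\in T_i$ with $H_w(X_i)\ge\delta w-O(1)$. Let $\mathcal P$ be the compact convex set of symmetric operators $P$ on $E$ that commute with $G$ and satisfy $0\le P\le RI$. For $P\in\mathcal P$ put $Y_i=2^PX_i$. Fix orthonormal coordinates on $E$. For $u\in[0,1)^e$, let $\cD^u_k$ be the dyadic partition of mesh $2^{-k}$ translated by $u$, and write $\cD_k^u(y)$ for the cube containing $y$. Define
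\[
\Sigma(P)=\frac1{Kn}\sum_{i=1}^K\sum_{k=0}^{n-1}\int_{[0,1)^e}\int_G4^k\,\Theta\;\mathbb E\Cov\bigl(Y_i\mid\cD^u_k(Y_i)\bigr)\,\Theta^{-1}\,d\Theta\,du,
\]
where $d\Theta$ is Haar measure. This symmetric operator commutes with $G$. It depends continuously on $P$, by dominated convergence, because for almost every $u$ no atom lies on the boundary of a cube.

Let $\chi(x)=\min\{\max\{x,0\},R\}$. By Brouwer's theorem, the map $P\mapsto\chi(P+\tau I-\Sigma(P))$ has a fixed point $P\in\mathcal P$. Put $\Sigma=\Sigma(P)$ and $A=P+\tau I-\Sigma$. Then $P=\chi(A)$ and $\Sigma=\tau I+\chi(A)-A$. Hence $\Sigma$ commutes with $P$, and
\begin{equation}\label{eq:fixed}
\begin{aligned}
\Sigma&\ge\tau I&&\text{on the eigenspaces of $P$ with eigenvalue }<R,\\
\Sigma&\le\tau I&&\text{on the eigenspaces of $P$ with eigenvalue }>0.
\end{aligned}
\end{equation}

\smallskip
\noindent\textbf{Case 1: $R$ is not an eigenvalue of $P$.}
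Then $\Sigma\ge\tau I$. We show that $W=E$ and $v=v_0$ work. Independently of each other and of the $Y_i$, choose $u_i\in[0,1)^e$, integers $j_i\in[0,n)$ and $\Theta_i\in G$, all uniformly at random. Put $D_i=\cD_{j_i}^{u_i}(Y_i)$ and $\omega=(u_i,j_i,\Theta_i,D_i)_i$. For $0\le k\le v_0$, let $f_k$ be the list of the cubes $\cD^{u_i}_{j_i+k}(Y_i)$, and let $\Gamma_{i,k}$ be the covariance of $2^{j_i+k}\Theta_iY_i$ given $(\omega,f_k)$.

For fixed $k$, the matrices $\Gamma_{i,k}$ are independent and have trace at most $d$. The mean of $K^{-1}\sum_i\Gamma_{i,k}$ is the average defining $\Sigma$ with the range of scales shifted by $k$. It therefore differs from $\Sigma$ by at most $dv_0/n\le\tau/4$ in norm. Call $(\omega,f_k)$ \emph{good} if $\sum_i\Gamma_{i,k}\ge\frac12K\tau I$. By Chebyshev's inequality this fails with probability $O(K^{-1}\tau^{-2})$.

Put $l=\lfloor\frac12\log K\rfloor$. Fix $\omega$ such that the conditional probability of failure, averaged over the multiples $k$ of $l$ in $[l,v_0]$, is $O(K^{-1}\tau^{-2})$. Define
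\[
T_i'=2^{j_i}\Theta_i\{x\in T_i:2^Px\in D_i\}.
\]
These sets satisfy (i), and they have diameter at most $\sqrt d$ because $\|2^{-P}\|\le1$.

Given $\lambda_i$ and $U_i$ as in (ii), condition on $\omega$ and let $Z=\sum_i\lambda_i2^{j_i}U_i\Theta_iY_i$. Given $f_k$ as well, $2^kZ$ is a sum of independent vectors with supports of diameter at most $\sqrt d$. The trace of its covariance is at most $dK$. If $(\omega,f_k)$ is good, this covariance is
\[
\sum_i\lambda_i^2U_i\Gamma_{i,k}U_i^{-1}\ \ge\ C_0^{-2}\Bigl(\frac{K\tau}2-2d\eps_1K\Bigr)I\ \ge\ \frac{K\tau}{4C_0^2}I.
\]
For a good value of $f_k$, \eqref{eq:esseen} and \eqref{eq:var} thus show that the conditional law of $Z$ satisfies $H_k-H_{k-l}\ge el-C'$, where $C'=C'(d,\tau,C_0)$. Use nested dyadic grids. Then $H_k-H_{k-l}$ is a conditional entropy, so it is non-negative and concave in the law. Summing over the multiples of $l$ gives
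\[
H_{v_0}(Z)\ge\lfloor v_0/l\rfloor\bigl(1-O(K^{-1}\tau^{-2})\bigr)(el-C')\ge(e-\eps/2)v_0
\]
when $K$ and then $w$ are large. Since $P$ commutes with $G$, the vector $Z$ takes values in $2^P\sum_i\lambda_iU_iT_i'$. As $\|2^P\|\le2^R$, removing the factor $2^P$ costs at most $dR+O(1)=\eps v_0/4+O(1)$. This proves (ii).

\smallskip
\noindent\textbf{Case 2: $R$ is an eigenvalue of $P$.}
Put $r=R/e$. At most $e-1$ eigenvalues lie in $(0,R)$, so some interval $(p,p+r)\subset(0,R)$ contains none. Write $E=E'\oplus E''$, where $E'$ corresponds to the eigenvalues at most $p$ and $E''$ to those at least $p+r$. Both subspaces are invariant, and $E''\ne0$. Let $\pi'$ and $\pi''$ be the orthogonal projections onto them. In what follows, averages are over $i\le K$, $0\le k<n$ and $u$, and $\cD_k$ stands for $\cD_k^u(Y_i)$.

We have $H_n(Y_i)\ge\delta w-dv_0-O(1)$ and $H_m(Y_i)\le d(R+m)+O(1)$, so the difference is at least $\frac78\delta w$. Since $\sum_{k<n}(H_{k+m}-H_k)\ge m(H_n-H_m)$, the average of $H(\cD_{k+m}\mid\cD_k)$ is at least $\frac78\delta m$. On the other hand,
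\[
H(\cD_{k+m}\mid\cD_k)\le H_{k+m}(\pi'Y_i\mid\cD_k)+H_{k+m}(\pi''Y_i\mid\cD_k)+O(1).
\]
By \eqref{eq:fixed}, the average of $4^k\,\mathbb E\operatorname{tr}\Cov(\pi''Y_i\mid\cD_k)$ is at most $d\tau=d4^{-m}$. By \eqref{eq:var} and concavity, the term with $\pi''$ has average $O(1)$. As $m$ is large,
\begin{equation}\label{eq:local}
\text{the average of }H_{k+m}(\pi'Y_i\mid\cD_k)\text{ is at least }\tfrac34\delta m.
\end{equation}
In particular $E'\ne0$.

Let $q=\lfloor r/m\rfloor$. Apply the chain rule to nested partitions of $E'$, and condition the $t$-th term further on $\cD_{k+tm}$. This gives
\[
H_{k+qm}(\pi'Y_i\mid\cD_k)\ge\sum_{t=0}^{q-1}\Bigl(H_{k+(t+1)m}(\pi'Y_i\mid\cD_{k+tm})-O(1)\Bigr).
\]
The quantities in \eqref{eq:local} lie in $[0,2dm]$. Shifting the range of $k$ by $tm\le R$ therefore changes their average by at most $2dmR/n\le\delta m/8$. So the left side has average at least $q\delta m/2\ge\delta r/4$, and it never exceeds $2dr$. Consequently, for at least $\delta K/(16d)$ indices $i$ there are $k_i<n$ and a cube $D_i$ of side $2^{-k_i}$ such that $T_i^*=\{x\in T_i:2^Px\in D_i\}$ satisfies
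\[
h(2^P\pi'T_i^*,\,k_i+r)\ge\delta r/8-O(1).
\]

For these indices put $\widetilde T_i=2^{k_i}\pi'T_i^*\subset E'$, and let $\widetilde w=\lfloor p+r\rfloor\le dr$. Then $\diam\widetilde T_i\le\sqrt d$. Since $2^P$ has norm at most $2^p$ on $E'$,
\[
h(\widetilde T_i,\widetilde w)\ge\delta r/8-O(1)\ge\frac\delta{9d}\,\widetilde w.
\]
Since $2^{-P}$ has norm at most $2^{-p-r}$ on $E''$, the set $\widetilde T_i$ lies in the $\sqrt d\,2^{-\widetilde w}$-neighbourhood of a translate of $2^{k_i}T_i$.

Now apply the induction hypothesis in $E'$, with $\delta/(9d)$, $\eps/2$ and $C_0$. This is possible if $K$ is large, and it imposes an upper bound on $\eps_1$ that depends only on $\delta$ and $d$. We obtain $W$, $\widetilde v$, and sets $T_i'$ with parameters $\widetilde\jmath_i\le\widetilde w-\widetilde v$ and $\Theta_i$. For the unused indices take $T_i'=\{0\}$. For the others, $T_i'$ is within $(1+\sqrt d)2^{-\widetilde v}$ of a translate of $2^{k_i+\widetilde\jmath_i}\Theta_iT_i$, and $k_i+\widetilde\jmath_i+\widetilde v\le n+R\le w$. So (i) and (ii) hold with $v=\widetilde v-d$. Finally, $\widetilde w\ge R/d-1$, so $v/w$ is bounded below in terms of $d,\delta,\eps,C_0$.
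\end{proof}

\subsection{From clusters to admissible sets}
Let $W$ and $E$ be mutually orthogonal invariant subspaces. A \emph{$(\delta,C_1)$-cluster at level $m$, modulo $W$ and in $E$}, is a set $Q\subset\{S_\alpha(0):c_\alpha\ge2^{-m}\}$ such that $\pi^WQ$ lies in a translate of $E$ and
\[
\diam\pi^WQ\le2^{-m},\qquad h(\pi^WQ,C_1m)\ge\delta m.
\]

\begin{proposition}\label{prop:fill}
Given $\delta,\eps\in(0,1]$ and $C_1\ge2$, there are integers $K,M,m_0$ and $\eta\in(0,1]$, independent of $W$ and $E$, with the following property. Suppose that there are $(\delta,C_1)$-clusters modulo $W$ and in $E$ at levels $m_1,\dots,m_K$, where $m_1\ge m_0$ and $m_{i+1}\ge Mm_i$. Then there are an invariant subspace $0\ne W'\subset E$, a number $v\in[\eta m_1,m_1]$, and a $2^{-v}$-admissible set $T\subset W\oplus W'$ at level at most $2C_1m_K$, such that
\[
\diam\pi^WT\le1,\qquad h(\pi^WT,v)\ge(\dim W'-\eps)v.
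\]
\end{proposition}

\begin{proof}
Put $\sigma=\delta/(8(d^2+1))$, $\delta_1=\delta/(16C_1)$ and $M=\lceil8C_1/\sigma\rceil$. Let $\eps_1$ be given by Lemma \ref{lem:sat} for $\delta_1$, and let $C_0$ be given by Lemma \ref{lem:place}. Let $K$ be given by Lemma \ref{lem:sat} for $\eps/2$ and $C_0$. Put $k_i=\sigma m_i$ and $w=\lfloor k_1/4\rfloor$. Throughout, $m_1$ is large.

\smallskip
\noindent\textbf{Step 1.}
Sort the words defining the $i$-th cluster by their linear parts. This splits the cluster into $O(m_i2^{(d^2+1)k_i})=O(m_i2^{\delta m_i/8})$ sets, each an $(m_i,k_i)$-family. One of them, $Q_i^*$, has $h(\pi^WQ_i^*,C_1m_i)\ge\frac34\delta m_i$. We claim that there are $l_i\in[m_i+k_i,C_1m_i]$ and $Q_i\subset Q_i^*$ with
\[
\diam\pi^WQ_i\le2^{-l_i},\qquad h(\pi^WQ_i,l_i+w)\ge\delta_1w.
\]
Suppose not. Split $\pi^WQ_i^*$ into $O(2^{dk_i})$ sets of diameter at most $2^{-m_i-k_i}$. Each successive reduction of the diameters by the factor $2^{-w}$ multiplies the number of sets by at most $2^{2\delta_1w}$. At most $C_1m_i/w$ reductions reach the scale $2^{-C_1m_i}$. So
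\[
h(\pi^WQ_i^*,C_1m_i)\le dk_i+2\delta_1C_1m_i+O(1)\le\delta m_i/4+O(1),
\]
a contradiction.

\smallskip
\noindent\textbf{Step 2.}
Let $T_i\subset E$ be a translate of $2^{l_i}\pi^WQ_i$. Lemma \ref{lem:sat} gives $W'$, $v$, $T_i'$, $j_i$ and $\Theta_i$. Put $a_i=l_i+j_i\le2C_1m_i$ and $a_0=0$. Then $a_{i-1}\le k_i/4$ and $a_i\ge m_i+k_i$. Starting from $\{0\}$, we may therefore apply Lemma \ref{lem:place} successively to $Q_1,\dots,Q_K$. The $i$-th step adds at most $C_02^{-3k_i/4}\le2^{-w}$ to the error. Hence
\[
X=\sum_{i=1}^K\lambda_i2^{a_i}U_i\Theta_iQ_i
\]
is $K2^{-w}$-admissible at level at most $2C_1m_K$, for some $\lambda_i$ and $U_i$ as in Lemma \ref{lem:sat}(ii).

Let $Y=\sum_i\lambda_iU_iT_i'\subset W'$. By Lemma \ref{lem:sat}(i), after translating $X$, each $y\in Y$ is within $K2^{-v}$ of $\pi^Wx$ for some $x\in X$. The corresponding points $x-\pi^Wx+y$ form a $2K2^{-v}$-admissible subset of $W\oplus W'$ whose projection is $Y$. We know that $\diam Y\le K\sqrt d$ and $h(Y,v)\ge(\dim W'-\eps/2)v$. To finish, pass to a suitable subset whose projection has diameter at most $1$, and decrease $v$ by $\lceil\log2K\rceil$. Both operations cost only a constant depending on $K$ and $d$.
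\end{proof}

\section{A structural property of $V$ and proofs of the main results}\label{sec:proofs}

The subspaces produced by Proposition \ref{prop:fill} may vary with the level and need not be algebraic. We therefore need clusters modulo every proper invariant subspace of $V$, with uniform constants. This is the only use of the Diophantine hypothesis.

\begin{lemma}\label{lem:cluster}
Let $\cS$ be Diophantine. There are $\delta$ and $C_1$ such that, for all large $m$ and all invariant $W\subsetneq V$, there is a $(\delta,C_1)$-cluster at level $m$, modulo $W$ and in $V\cap W^\perp$.
\end{lemma}

\begin{proof}
Fix an integer $p\ge1$ such that $c_{\alpha\kappa_j}\ge2^{-n-p}$ for all $n$, all $\alpha\in\Lambda_n$ and all $j$, and put $n=m-p$. Call $\alpha,\beta\in\Lambda_n$ \emph{close} if
\[
|\pi^W(S_\alpha x_j-S_\beta x_j)|\le2^{-C_1n}\qquad\text{for }0\le j\le d.
\]
Let $U$ be the smallest invariant subspace containing all vectors $S_\alpha x_j-S_\beta x_j$ with $\alpha$ and $\beta$ close. Since the $x_j$ are affinely independent, close words satisfy $S_\alpha^U=S_\beta^U$.

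The subspace $U$ is spanned by the vectors
\[
A_\gamma(S_\alpha x_j-S_\beta x_j)=S_{\gamma\alpha\kappa_j}(0)-S_{\gamma\beta\kappa_j}(0),\qquad\alpha,\beta\text{ close},\ |\gamma|\le d.
\]
They have norm at most $2$ and are within $2^{-C_1n}$ of $W$. A basis of $U$ chosen among them spans a volume of at least $2^{-C_2n}$, where $C_2$ depends only on $\cS$. By Cramer's rule, a unit vector of $U$ has coefficients $O(2^{C_2n})$ in this basis. Taking $C_1=C_2+2$, we obtain for large $n$ that
\begin{equation}\label{eq:near}
|\pi^Wu|\le2^{-n}|u|\qquad\text{for all }u\in U.
\end{equation}
In particular $\dim U\le\dim W<\dim V$. So $U\not\supset V$, and Lemma \ref{lem:V} gives $M_U(n)\ge2^{\phi_0n}/C$.

Choose a set $\cA\subset\Lambda_n$ of $M_U(n)$ words with distinct maps $S_\alpha^U$ and with the points $\pi^US_\alpha(0)$ in one ball of radius $2^{-n}$. No two of these words are close. By \eqref{eq:near}, the points $\pi^WS_\alpha(0)$, $\alpha\in\cA$, form a set of diameter at most $4\cdot2^{-n}$. The same holds for the points $\pi^VS_\alpha(0)$, since $W\subset V$. So $S_\alpha^V$ takes only $O(M_V(n))=2^{o(n)}$ values on $\cA$. Passing to a subset, we may assume that it is constant and that $\#\cA\ge2^{\phi_0n/2}$.

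Each set $Q_j=\{S_\alpha x_j:\alpha\in\cA\}$ now lies in a translate of $V$, and $\diam\pi^WQ_j\le6\cdot2^{-n}$. As no two words of $\cA$ are close,
\[
\phi_0n/2\le\log\#\cA\le\sum_{j=0}^dh(\pi^WQ_j,C_1n+1).
\]
Choose $j$ with the largest term, and split $Q_j$ into $O(1)$ sets whose projections have diameter at most $2^{-m}$. One of them is the required cluster, with $\delta=\min\{1,\phi_0/(4d+4)\}$.
\end{proof}

\begin{rem}
If $G$ is irreducible, only $W=0$ occurs. It is then enough to assume that distinct maps $S_\alpha$, $\alpha\in\Lambda_n$, are at distance at least $2^{-Cn}$, since this gives $U=0$. So Corollary \ref{cor}(2) also holds under this form of exponential separation.
\end{rem}

\subsection{Proof of Theorem \ref{thm:tangent}}
We prove the following statement for $0\le k\le\dim V$ by induction.

\begin{itemize}
\item[$(P_k)$] For every $\eps\in(0,1]$ there is $C$ such that, for all large $n$, there are an invariant $W\subset V$ with $\dim W\ge k$, a number $w\in[n/C,n]$, and a $2^{-w}$-admissible set $T\subset W$ at level at most $n$, with $\diam T\le1$ and $h(T,w)\ge(\dim W-\eps)w$.
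\end{itemize}

For $k=\dim V$ this is the theorem, with $\Psi(x)=z+Ax$ where $A$ is the frame. For $k=0$ take $W=0$, $T=\{0\}$ and $w=n$.

Assume $(P_k)$ with $k<\dim V$, and fix $\eps$. Take $\delta$ and $C_1$ from Lemma \ref{lem:cluster}, and then $K,M,\eta$ from Proposition \ref{prop:fill} for $\eps/2$. Put $L=2C_1M^{K-1}$ and $\eps'=\eps\eta/(8(L+1))$. Apply $(P_k)$ with $\eps'$ and $\lfloor n/2\rfloor$ to obtain $W$, $w$ and $T_1$. If $\dim W>k$ there is nothing more to do, so suppose that $\dim W=k$.

Let $m=\lfloor w/(L+1)\rfloor$. Lemma \ref{lem:cluster} provides clusters modulo $W$ at the levels $M^{i-1}m$, $1\le i\le K$. Proposition \ref{prop:fill} then gives $0\ne W'\subset V\cap W^\perp$, a number $v\in[\eta m,m]$, and a $2^{-v}$-admissible set $T_2\subset W\oplus W'$. Let $A'$ be its frame and $g\le Lm$ its level, so that $g+v\le w$.

The points of $T_2$ may be far apart in the direction of $W$. We use $T_1$ to bring them together. By \eqref{eq:sum},
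\[
X=(A')^{-1}T_1+T_2\subset W\oplus W'
\]
is $2^{1-v}$-admissible at level at most $n$. By \eqref{eq:scale},
\[
h((A')^{-1}T_1,v)=h(T_1,g+v)\ge k(g+v)-\eps'w-O(1).
\]
Also $\eps'w\le2(L+1)\eps'm\le\eps v/4$. Hence \eqref{eq:product} yields
\[
h(X,v)\ge kg+\bigl(k+\dim W'-\tfrac34\eps\bigr)v-O(1).
\]
Now $\diam X=O(2^g)$ and $\diam\pi^WX\le1$, so $X$ is a union of $O(2^{kg})$ sets of diameter at most $1$. For large $n$, one of them, $T$, satisfies
\[
h(T,v-1)\ge\bigl(\dim(W\oplus W')-\eps\bigr)(v-1).
\]
Since $(v-1)/n$ is bounded below, this proves $(P_{k+1})$.\qed

\subsection{Proof of Theorem \ref{thm:main}}
By $(P_{\dim V})$ and Lemma \ref{lem:lower}, $\qa F\ge\dim V+\dim_HF^V$.

For the opposite inequality it suffices to consider $R=2^{-n}$. The set $\pi^V(F\cap B(x,R))$ is covered by those sets $S_\alpha^V(F^V)$, $\alpha\in\Lambda_n$, for which $\pi^VS_\alpha(0)\in B(\pi^Vx,2R)$. There are $O(M_V(n))$ of them, so
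\[
N_r(F\cap B(x,R))=O\bigl((R/r)^{\dim V}M_V(n)\,N_{r/R}(F^V)\bigr).
\]
If $r\le R^{1/\theta}$, then $R/r\ge2^{(1/\theta-1)n}$, while $M_V(n)=2^{o(n)}$. The box dimension of $F^V$ equals $\dim_HF^V$, and the upper bound follows.\qed

\subsection{Proof of Theorem \ref{thm:uncond}}
Let $s=\dim_HF$. A ball of radius $2^{-n}$ centred in $F$ contains $S_\alpha(F)$ for some $\alpha\in\Lambda_{n+1}$, so $\beta_\theta(n)\ge s-o(1)$. Suppose that, for some $\theta$ and $\zeta$, the set $\mathcal B=\{n:\beta_\theta(n)\ge s+\zeta\}$ does not have logarithmic density zero. We show that $\qa F=d$.

Let $n\in\mathcal B$ be large, and let $x$ attain the supremum in $\beta_\theta(n)$. Let $\cA$ be the set of $\alpha\in\Lambda_n$ for which $S_\alpha(F)$ meets $B(x,2^{-n})$, and put $Q_j=\{S_\alpha x_j:\alpha\in\cA\}$. Two affine maps that agree up to $O(2^{-n/\theta})$ at $x_0,\dots,x_d$ also do so on $B$. Therefore
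\[
(s+\zeta)(1/\theta-1)n\le\sum_{j=0}^dh(Q_j,n/\theta)+h\bigl(F,(1/\theta-1)n\bigr)+O(1).
\]
The term involving $F$ is $(s+o(1))(1/\theta-1)n$, and $\diam Q_j=O(2^{-n})$. So one of the $Q_j$ contains a $(\delta,C_1)$-cluster at level $n+p$, modulo $0$ and in $\rr^d$. Here $p$ is as in Lemma \ref{lem:cluster}, and $\delta$ and $C_1$ do not depend on $n$.

Fix $\eps$, and take $K,M,\eta$ from Proposition \ref{prop:fill}. A \emph{chain} is a sequence $n_1,\dots,n_K$ with $n_{i+1}\ge2Mn_i$. A set of positive integers without a chain is covered by fewer than $K$ intervals of the form $[y,2My)$, so the sum of its reciprocals is at most $K(1+\ln2M)$. Hence, if $L$ is large enough, $\mathcal B\cap[L^j,L^{j+1})$ contains a chain for infinitely many $j$.

Apply Proposition \ref{prop:fill} to these chains, with $m_i=n_i+p$. By irreducibility $W'=\rr^d$. We obtain, for arbitrarily large $v$, a $2^{-v}$-admissible set $T$ at level at most $(2C_1L/\eta)v$, with $\diam T\le1$ and $h(T,v)\ge(d-\eps)v$. By Lemma \ref{lem:lower}, $\qa F\ge d-\eps$, and $\eps$ was arbitrary.\qed

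\section{Examples}\label{sec:ex}

All parameters below are algebraic. The upper bounds for $\dim_HF$ are similarity dimensions.

\begin{example}
Let $t_1,\dots,t_6$ be real algebraic numbers that are linearly independent over $\mathbb Q$, and let $J$ be the rotation of the plane by $\pi/2$. Put
\[
S_i(x)=x/5+(t_i,0)\quad(1\le i\le6),\qquad S_7(x)=Jx/5.
\]
The words of length $n$ in the first six letters give $6^n$ distinct maps of ratio $5^{-n}$. All of them send $x_*$ into a fixed horizontal segment, so $\phi(0)>0$. The rotation group is irreducible, and hence
\[
\dim_HF\le\log7/\log5<2=\qa F.
\]
\end{example}

\begin{example}\label{ex:free}
When the rotations do not commute, the AWSC can fail for sets of very small dimension. The use of rotations about a common fixed point is taken from Baker, Fraser and M\'ath\'e \cite{BFM}, who applied it to inhomogeneous self-similar sets by means of a spectral gap.

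Let $a$ and $b$ be the rotations of $\rr^3$ by $\arccos(3/5)$ about two coordinate axes. They generate a free group \cite{Sw}, which is dense in $SO(3)$. The matrices $O_1=a$, $O_2=ba$ and $O_3=b^2$ generate a free semigroup, and $O_1,O_2$ generate the same group as $a,b$. For rational $c\in(0,1/3]$ and a non-zero $y\in\mathbb Q^3$, put
\[
S_1(x)=cO_1x,\qquad S_2(x)=cO_2x,\qquad S_3(x)=cO_3x+y.
\]
There are no exact overlaps. The affine hull of $F$ is an invariant subspace containing $y$, so it is $\rr^3$. The $2^n$ words of length $n$ in the first two letters give distinct maps fixing the origin, so $\phi(0)>0$. Thus
\[
\dim_HF\le\frac{\log3}{\log(1/c)},\qquad\qa F=3.
\]
\end{example}

\begin{example}
In Example \ref{ex:free}, replace $O_i$ by $O_i\oplus1$ and $y$ by $(y,1)$. This gives a system in $\rr^4$ whose attractor spans $\rr^4$. The only non-trivial invariant subspaces are $\rr^3\times\{0\}$ and $\{0\}\times\rr$. As before, $\phi(0)>0$. Modulo $\rr^3\times\{0\}$ the system consists of the maps $t\mapsto ct$ and $t\mapsto ct+1$, which are strongly separated. Hence $V=\rr^3\times\{0\}$, and
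\[
\qa F=3+\frac{\log2}{\log(1/c)}
\]
lies strictly between $\dim_HF$ and $4$.
\end{example}

\end{document}
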